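\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}\newcommand{\A}{\mathbb A}
\newcommand{\af}{\mathfrak a}\newcommand{\gf}{\mathfrak g}
\newcommand{\kf}{\mathfrak k}\newcommand{\pf}{\mathfrak p}
\newcommand{\nf}{\mathfrak n}\newcommand{\mf}{\mathfrak m}
\newcommand{\cf}{\mathfrak c}\newcommand{\qf}{\mathfrak q}
\newcommand{\of}{\mathfrak o}
\newcommand{\cL}{\mathcal L}\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}\newcommand{\cZ}{\mathcal Z}
\newcommand{\cX}{\mathcal X}\newcommand{\cR}{\mathcal R}
\newcommand{\cH}{\mathcal H}\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}\newcommand{\cV}{\mathcal V}
\newcommand{\cO}{\mathcal O}\newcommand{\cK}{\mathcal K}
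\newcommand{\bs}{\backslash}\newcommand{\ve}{\varepsilon}
\newcommand{\Treg}{\operatorname{Tr}_{\mathrm{reg}}}
\newcommand{\tr}{\operatorname{tr}}\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\vol}{\operatorname{vol}}\newcommand{\dist}{\operatorname{dist}}
\newcommand{\SL}{\operatorname{SL}}\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Jg}{J_{\mathrm{geo}}}

\begin{document}

\title[Heat traces of arithmetic orbifolds]{Regularized heat traces and analytic
torsion of arithmetic locally symmetric orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matz and M\"uller regularized the heat trace of a congruence quotient of a
symmetric space by means of the Arthur trace formula. We prove complete
asymptotic expansions of this trace, for small and for large time, for every
reductive group over $\Q$, every level, and without any acyclicity condition on
the coefficients. We find the exact order at which each power of $\log t$ first
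appears. We also show that the torsion zeta function is always holomorphic at
$s=0$, so that the analytic torsion is given by the formula of Ray and Singer.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The work of Bergeron and Venkatesh \cite{BV} on torsion in the cohomology of
cocompact arithmetic groups rests on the analytic torsion of Ray and Singer
\cite{RS}. For a flat Hermitian bundle over a closed manifold this invariant is
\begin{equation}\label{RS}
\log T=\frac12\frac{d}{ds}\Big(\sum_p(-1)^pp\,\zeta_p(s)\Big)\Big|_{s=0},
\end{equation}
where $\zeta_p$ is obtained from the heat trace on $p$-forms by a Mellin
transform. To carry \eqref{RS} over to quotients of finite volume, one needs a
substitute for the heat trace and its asymptotics at both ends of the time axis.

Let $G$ be a connected reductive group over $\Q$, $K\subset G(\R)$ a maximal
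compact subgroup, $G(\R)^1=G(\R)\cap G(\A)^1$ and $\widetilde X=G(\R)^1/K$. Put
$d=\dim\widetilde X$. An open compact subgroup $K_f\subset G(\A_f)$ determines
the orbifold
\[
X(K_f)=G(\Q)\bs(\widetilde X\times G(\A_f))/K_f .
\]
We consider two kinds of operators on it. A finite dimensional unitary
representation $\nu\ne0$ of $K$ gives a Bochner--Laplace operator $\Delta_\nu$.
An irreducible finite dimensional representation $\tau$ of $G(\R)^1$ gives Hodge
Laplacians $\Delta_p(\tau)$. Here $\tau$ is understood to carry an admissible
inner product, that is, one for which $K$ acts unitarily and $\pf=\kf^\perp$ acts
by self-adjoint operators. Such a product always exists if $G(\R)^1$ is
semisimple. If $A$ is one of these operators, Matz and M\"uller
\cite[Definition 11.1]{MM1} set
\[
\Treg(e^{-tA}):=\Jg(h_t\otimes e_{K_f}).
\]
In this formula $\Jg$ is the geometric side of Arthur's trace formula, $h_t$ is
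the fiberwise trace of the heat kernel on $\widetilde X$, and
$e_{K_f}=\vol(K_f)^{-1}\mathbf 1_{K_f}$.

For $G=\GL(n)$ or $\SL(n)$, and $K_f$ inside a principal congruence subgroup of
level at least $3$, it is proved in \cite{MM1} that
\begin{equation}\label{old}
\Treg(e^{-t\Delta_\nu})\sim t^{-d/2}\sum_{j\ge0}a_jt^j+
t^{-(d-1)/2}\sum_{j\ge0}\sum_{i=0}^{r}b_{ij}t^{j/2}(\log t)^i,\qquad t\to0,
\end{equation}
where $r$ is the semisimple $\Q$-rank. It is also proved there that
$\Treg(e^{-t\Delta_p(\tau)})$ decays exponentially as $t\to\infty$, provided
$\tau$ is not equivalent to its twist $\tau_\theta$ by the Cartan involution.
Both results were extended to arbitrary $G$ and neat $K_f$ in \cite{MM2}. Since
the logarithms may produce a pole at $s=0$, these papers replace the derivative
in \eqref{RS} by a finite part. Recent work such as \cite{Be} uses the same
framework.

This leaves four questions. What happens if $K_f$ is not neat, as for
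$\SL(n,\mathbb Z)$? Which logarithms in \eqref{old} really occur? What happens if
$\tau\cong\tau_\theta$, as for trivial coefficients? Is the finite part needed?
Answers were known in low rank. Non-neat levels are discussed for $\GL(2)$ and
$\GL(3)$ in \cite[\S15]{MM1}, and hyperbolic orbifolds are studied in \cite{Fe}.
M\"uller and Pfaff \cite{MP} treat arbitrary $\tau$ on hyperbolic manifolds,
where there is no pole. For $\GL(3)$ the poles cancel in \eqref{RS}, by an
explicit computation \cite[\S14]{MM1}.

We treat these questions for every $G$. For a Levi subgroup $M$ of $G$ over $\Q$
let $d(M)$ be the dimension of the symmetric space of $M(\R)\cap G(\R)^1$, and
put
\[
d_i=\max\{d(M):\dim\af_M^G=i\},\qquad 0\le i\le r.
\]
Then $d=d_0>d_1>\dots>d_r$. Our first result concerns small time.

\begin{theo}\label{thm1}
Let $G$, $K_f$ and $\nu$ be arbitrary. As $t\to0$ there is an asymptotic
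expansion
\begin{equation}\label{new}
\Treg(e^{-t\Delta_\nu})\sim\sum_{i=0}^r t^{-d_i/2}(\log t)^i
\sum_{j=0}^\infty c_{ij}\,t^{j/2}.
\end{equation}
All the exponents $d_i$ are optimal. More precisely, $c_{i0}>0$ for
$i=0,\dots,r$ whenever $\nu$ is trivial or $K_f$ is neat. The operators
$\Delta_p(\tau)$ also have expansions of the form \eqref{new}.
\end{theo}

For $\SL(n)$ and $\GL(n)$ one has $d_i=i-1+\binom{n-i+1}{2}$. So the first
logarithmic term is $t^{-(d-n+1)/2}\log t$, and $(\log t)^{n-1}$ first appears
with the factor $t^{-(n-1)/2}$. In \eqref{old} both are allowed to appear with
$t^{-(d-1)/2}$. Next we turn to large time.

\begin{theo}\label{thm2}
Let $G$ and $K_f$ be arbitrary, and let $A$ be any of the operators
$\Delta_\nu$, $\Delta_p(\tau)$. As $t\to\infty$ there is an asymptotic expansion
\[
\Treg(e^{-tA})\sim\sum_{j=0}^\infty b_j\,t^{-j/2},
\]
with $b_0$ given by \eqref{b0}. If $0$ is not in the continuous spectrum of $A$,
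then $\Treg(e^{-tA})=\dim\ker_{L^2}A+O(e^{-ct})$ for some $c>0$.
\end{theo}

Following \cite{MP}, we can now put
\begin{equation}\label{zeta}
\zeta_p(s;\tau)=\frac1{\Gamma(s)}\int_0^1\Treg(e^{-t\Delta_p(\tau)})t^{s-1}dt
+\frac1{\Gamma(s)}\int_1^\infty\Treg(e^{-t\Delta_p(\tau)})t^{s-1}dt,
\end{equation}
where the two integrals are continued meromorphically from
$\operatorname{Re}s>d/2$ and $\operatorname{Re}s<0$ respectively. This function
can have a pole of order $r$ at $s=0$ (see section \ref{sec-ex}). In the
alternating sum the poles always cancel.

\begin{theo}\label{thm3}
Let $G$, $K_f$ and $\tau$ be arbitrary. As $t\to0$,
\begin{equation}\label{Kt}
\cK(t,\tau):=\sum_{p=0}^d(-1)^pp\,\Treg(e^{-t\Delta_p(\tau)})
\sim\sum_{j=-1}^\infty\alpha_jt^{j/2}+\log t\sum_{j=1}^\infty\beta_jt^{j/2}.
\end{equation}
The function $\sum_p(-1)^pp\,\zeta_p(s;\tau)$ is holomorphic at $s=0$. Hence
\eqref{RS} defines an analytic torsion $T_{X(K_f)}(\tau)$. It agrees with that of
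\cite{MM1,MM2} whenever the latter is defined.
\end{theo}

As in \cite{MM1,MM2}, only congruence subgroups are considered. Our estimates
are for a fixed level, and we make no claim about the approximation of
$L^2$-torsion when $\tau\cong\tau_\theta$.

We describe the method. As in \cite{MM1}, the fine geometric expansion reduces
Theorem \ref{thm1} to real weighted orbital integrals of the heat kernel. In our
case they are attached to elements $\gamma=\sigma u$ with $\sigma\in K$. The
proofs in \cite{MM1,MM2} go on to analyze the unipotent weight functions. We use
instead two formal properties of the integrals. First, Arthur's definition as a
limit shows that dilating the unipotent part amounts to translating the vertices
of the polytope whose volume is the weight. This is a variant of his homogeneity
formula for germs \cite[\S10]{Ar3}. Second, the formula describing the failure of
invariance shows that the integrals are smooth along the conjugacy class of
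$\sigma$. Together these properties give a formula for the coefficient of
$(\log t)^i$ in terms of heat kernels on Levi subgroups of corank $i$
(Proposition \ref{prop-log}). Theorems \ref{thm1} and \ref{thm3} are both read
off from it. Theorem \ref{thm2} is easier. It follows by Laplace's method from
the absolute convergence of the spectral side \cite{FLM}.

Sections \ref{sec-prelim} and \ref{sec-heat} contain notation and heat kernel
estimates. The two properties of weighted orbital integrals are proved in
section \ref{sec-woi}. The three theorems are proved in sections
\ref{sec-small}, \ref{sec-large} and \ref{sec-tor}, and section \ref{sec-ex}
gives two examples.

\section{Preliminaries}\label{sec-prelim}

\subsection{Notation}
We use the standard notation of \cite{Ar4}. Thus $\cL$ is the set of Levi
subgroups over $\Q$ containing a fixed minimal one $M_0$. To $M\in\cL$ are
attached the sets $\cL(M)$, $\cP(M)$, $\cF(M)$ and the spaces $\af_M$, $\af_M^L$.
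A parabolic subgroup $Q=M_QN_Q$ has the modulus character $\delta_Q$ and the
Iwasawa map $H_Q$. The maximal compact subgroup $K\mathbf K_f$ of $G(\A)$ is
admissible. Hence the Cartan involution $\theta$ preserves each $M\in\cL$, and
$\af_M\subset\pf$, where $\gf=\kf\oplus\pf$ is the Lie algebra of $G(\R)$. Put
$K_M=K\cap M(\R)$. Compact groups have mass one, and Haar measures satisfy
$dg=dm\,dn\,dk$ for $g=mnk\in M_Q(\R)N_Q(\R)K$.

Eigenvalues of elements of $G$ or $\gf$ refer to a fixed faithful rational
representation. Metrics are defined by a symmetric form $B$ on $\gf$, invariant
under $G(\R)$ and $\theta$, positive on $\pf$ and negative on $\kf$. As usual, we
require that $\af_M$ be orthogonal to the Lie algebra of $M(\R)\cap M(\A)^1$ for
all $M\in\cL$. The trace form of a faithful rational representation is an
example, and so is the Killing form if $G$ is semisimple. Put
$|W|^2=-B(W,\theta W)$. Let $\Omega$ and $\Omega_K$ be the Casimir elements of
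$\gf$ and $\kf$.

We write $G_\sigma$, $M_\sigma$ for connected centralizers, and $\nf_{Q,\sigma}$
for the fixed space of $\Ad(\sigma)$ in $\nf_Q$. If $H\subset G$ is a
$\theta$-stable subgroup whose Lie algebra $\mathfrak h$ contains $\af_G$, put
\[
d(H)=\dim(\pf\cap\mathfrak h)-\dim\af_G .
\]
Let $Q\in\cP(L)$. The map $1-\theta$ identifies $\nf_Q$, as a $K_L$-module, with
the orthogonal complement of $\pf\cap\mathfrak l$ in $\pf$. Therefore
\begin{equation}\label{dim}
d(G_\sigma)=d(L_\sigma)+\dim\nf_{Q,\sigma},\qquad\sigma\in K_L .
\end{equation}
In the same way $d(M)<d(L)$ for $M\subsetneq L$, so the $d_i$ decrease strictly.
Finally, $F_1(t)\equiv F_2(t)$ means that $F_1-F_2=O(t^N)$ as $t\to0$ for every
$N$.

\subsection{Orthogonal sets}
A $(G,M)$-orthogonal set is a family $\cZ=(Z_P)_{P\in\cP(M)}$ in $\af_M$ such
that $Z_P-Z_{P'}\in\R\alpha^\vee$ whenever $P'$ is adjacent to $P$ along the root
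$\alpha$ of $P$. It is positive if all these multiples are nonnegative. For
$Q\in\cF(M)$, the points $Z_P$ with $P\subset Q$ form an $(M_Q,M)$-orthogonal set
$\cZ^Q$, and they have a common projection $Z_Q$ to $\af_Q$. For $L\in\cL(M)$,
the family $\cZ_L=(Z_Q)_{Q\in\cP(L)}$ is $(G,L)$-orthogonal.

Let $v(\cZ)=\lim_{\lambda\to0}\sum_Pe^{\lambda(Z_P)}\theta_P(\lambda)^{-1}$ be
the number attached to the $(G,M)$-family $(e^{\lambda(Z_P)})$. We use the letter
$v$ for every pair of groups. The following facts are in \cite[\S\S2, 6]{Ar1};
see also \cite[\S17]{Ar4}. The function $v$ is a homogeneous polynomial of degree
$\dim\af_M^G$. It does not change if one vector is added to all the $Z_P$. For
positive $\cZ$ it is the volume of the convex hull. There are homogeneous
polynomials $v'_Q$ on $\af_Q$, of degree $\dim\af_Q^G$, with $v'_G=1$ and
\begin{equation}\label{prod}
v(\cZ+\cZ')=\sum_{Q\in\cF(M)}v(\cZ^Q)\,v'_Q(Z'_Q),\qquad
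\sum_{Q\in\cP(L)}v'_Q(Z_Q)=v(\cZ_L).
\end{equation}

\section{Heat kernel estimates}\label{sec-heat}

Give $G(\R)$ the left invariant metric defined by $|\cdot|$. It is also right
$K$-invariant. Let $\dist$ be its distance function, which is infinite between
different components, and let $\dist_1=\min(1,\dist)$. Let $\ell(g)$ be the
distance from $K$ to $gK$ in $G(\R)/K$. The function $\ell^2$ is smooth.

The Laplacian of $G(\R)$ is $-\Omega+2\Omega_K$. Let $p_t$ be its heat kernel.
For $D\in\mathcal U(\gf)$ of order $j$ and $0<t\le T$ one has
\begin{equation}\label{gauss}
|Dp_t(g)|\le Ct^{-(\dim\gf+j)/2}e^{-c\dist(g,1)^2/t}
\end{equation}
\cite[Chapter III]{Ro}. As in \cite[\S2]{BM}, we obtain the heat kernels of
homogeneous bundles from $p_t$. For a finite linear combination $\chi$ of
irreducible characters of $K$ put
\begin{equation}\label{ht}
h_t^\chi(g)=(4\pi t)^{\dim\af_G/2}\int_Kp_t(gk^{-1})\,
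(e^{2t\Omega_K}\chi)(k)\,dk .
\end{equation}
This function is invariant under conjugation by $K$. If $\chi=\tr\nu$, the
integral is the trace of the convolution kernel $H_t^\nu$ of $e^{t\Omega}$ on
$(L^2(G(\R))\otimes V_\nu)^K$. The factor in front makes the restriction of
$h_t^\chi$ to $G(\R)^1$ the corresponding function for $\widetilde X$. Put
\[
\Theta(t,\chi)=\Jg\big((h_t^\chi\otimes e_{K_f})|_{G(\A)^1}\big).
\]
We have $\Delta_\nu=\nu(\Omega_K)-\Omega$ and, by Kuga's lemma,
$\Delta_p(\tau)=\tau(\Omega)-\Omega$. Therefore
\begin{equation}\label{red}
\Treg(e^{-t\Delta_\nu})=e^{-t\nu(\Omega_K)}\Theta(t,\tr\nu),\qquad
\Treg(e^{-t\Delta_p(\tau)})=e^{-t\tau(\Omega)}\Theta(t,\tr\nu_p(\tau)).
\end{equation}
Here $\nu$ is irreducible, which we may assume by additivity, and
$\nu_p(\tau)=\Lambda^p(\pf^1)^*\otimes\tau|_K$, where $\pf^1$ is the orthogonal
complement of $\af_G$ in $\pf$.

We say that $\chi$ vanishes to order $m$ at $\sigma\in K$ if
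$\chi(k)=O(\dist_1(k,\sigma)^m)$.

\begin{lem}\label{lem-heat}
The following holds for $0<t\le1$.
\begin{enumerate}
\item[(a)] For $D\in\mathcal U(\gf)$ there are $C,N,c>0$ with
$|Dh_t^\chi(g)|\le Ct^{-N}e^{-c\ell(g)^2/t}$.
\item[(b)] There are $a_j\in C^\infty(G(\R))$ such that, for every $N$ and
uniformly on compact sets,
\[
h_t^\chi=t^{-d/2}e^{-\ell^2/4t}\sum_{j<N}a_jt^j+O(t^{N-d/2}).
\]
The number $a_0(1)$ is a positive multiple of $\chi(1)$.
\item[(c)] If $\chi$ vanishes to order $m$ at $\sigma$, then
\[
|h_t^\chi(g)|\le Ct^{-d/2}\big(\sqrt t+\dist_1(g,\sigma)\big)^me^{-c\ell(g)^2/t}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from \eqref{gauss}, since
$\dist(gk^{-1},1)=\dist(g,k)\ge\ell(g)$. Part (b) is the usual parametrix; see
\cite[Theorem 2.30]{BGV} and \cite[\S10]{MM1}. In (c), $\Omega_K^j\chi$ vanishes
to order $m-2j$ at $\sigma$ if $2j\le m$. Expanding the exponential gives
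\[
|e^{2t\Omega_K}\chi(k)|\le C\big(\sqrt t+\dist_1(k,\sigma)\big)^m
\le C\big(\sqrt t+\dist_1(g,\sigma)\big)^m\big(1+\dist(g,k)/\sqrt t\big)^m .
\]
Insert this and \eqref{gauss} into \eqref{ht}, and split the Gaussian into three
equal factors. The first absorbs $(1+\dist(g,k)/\sqrt t)^m$. The second is at
most $e^{-c\ell(g)^2/3t}$. The integral of the third over $K$ is
$O(t^{\dim\kf/2})$.
\end{proof}

For $L\in\cL$ define $h_t^{L,\chi}$ on $L(\R)$ by \eqref{ht}, using
$\chi|_{K_L}$ and keeping the factor $(4\pi t)^{\dim\af_G/2}$. Lemma
\ref{lem-heat} holds for it, with $d(L)$ in place of $d$. For $Q\in\cP(L)$ and a
continuous function $w$ on $K_L\bs K$ put
\[
f_{Q,w}(m)=\delta_Q(m)^{1/2}\int_K\int_{N_Q(\R)}f(k^{-1}mnk)\,w(k)\,dn\,dk,
\qquad m\in L(\R),
\]
and $f_Q=f_{Q,1}$. Let $|\rho_L|$ be the norm of the differential of
$\delta_Q^{1/2}$. It depends only on $L$. Fix a bi-$K$-invariant
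$\psi\in C_c^\infty(G(\R))$ with $\psi\ge0$ and $\psi=1$ near $K$.

\begin{lem}\label{lem-const}
We have $(h_t^\chi)_Q=e^{-t|\rho_L|^2}h_t^{L,\chi}$. The function
$(\psi h_t^\chi)_Q-e^{-t|\rho_L|^2}\psi h_t^{L,\chi}$ has support in a fixed
compact set and is uniformly $O(e^{-c/t})$ as $t\to0$.
\end{lem}

\begin{proof}
Let $\chi=\tr\nu$. For $\phi\in(L^2(L(\R))\otimes V_\nu)^{K_L}$ put
$\Phi(nmk)=\delta_Q(m)^{1/2}\nu(k)^{-1}\phi(m)$. The map $\phi\mapsto\Phi$ is an
isometry onto $(L^2(N_Q(\R)\bs G(\R))\otimes V_\nu)^K$, and it carries
$\Omega_L-|\rho_L|^2$ to $\Omega$. So it intertwines the heat semigroups. Since
\[
(e^{t\Omega}\Phi)(1)=\int_{L(\R)}\delta_Q(m)^{1/2}\int_{N_Q(\R)}
H_t^\nu(mn)\,dn\ \phi(m)\,dm,
\]
the kernel of $e^{t(\Omega_L-|\rho_L|^2)}$ is
$\delta_Q(m)^{1/2}\int H_t^\nu(mn)\,dn$. Taking traces gives the first statement.
The second follows from it and from Lemma \ref{lem-heat}(a), because $\ell$ is
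bounded away from $0$ on the support of $1-\psi$.
\end{proof}

\section{Weighted orbital integrals}\label{sec-woi}

Fix $M\in\cL$ and $\gamma\in M(\R)$, with Jordan decomposition $\gamma=\sigma u$,
$u=e^U$. We assume that $\sigma\in K_M$. A superscript $L$ means that $G$ has
been replaced by $L\in\cL(M)$.

\subsection{Translated weights}
For $P\in\cP(M)$ let $\Sigma_{P,\sigma}$ be the set of reduced roots of the
$\R$-split central torus of $M_\sigma$ in $\nf_{P,\sigma}$. Arthur
\cite[\S3]{Ar3} attaches to each such root $\beta$ a number $\rho(\beta,u)\ge0$.
It depends only on $u$ and on the Levi subgroup of $G_\sigma$ determined by
$M_\sigma$ and $\beta$. Write $\beta^\vee$ for the projection of the coroot to
$\af_M$. For small $H\in\af_M$ in general position, and for $x\in G(\R)$, we have
orthogonal sets $\cX$, $\cR(H)$ and $\cH(x)=(H_P(x))_P$, where
\[
X_P=\frac12\sum_{\beta\in\Sigma_{P,\sigma}}\rho(\beta,u)\beta^\vee,\qquad
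R_P(H)=\frac12\sum_{\beta\in\Sigma_{P,\sigma}}\rho(\beta,u)
\log|e^{\beta(H)}-e^{-\beta(H)}|\,\beta^\vee .
\]
The sets $\cX^Q$ and $\cR(H)^Q$ are translates of the corresponding sets for the
group $M_Q$. For $\ve>0$ we have
\begin{equation}\label{Rscale}
\lim_{H\to0}\big(\cR(\ve H)-\cR(H)\big)=(\log\ve)\,\cX .
\end{equation}
Let $D(H)=\det(1-\Ad(\sigma e^H))|_{\gf/\mf_\sigma}$. For an orthogonal set $\cZ$
and $f\in C_c^\infty(G(\R))$ put
\begin{equation}\label{IH}
I_H(f;\cZ)=|D(H)|^{1/2}\int_{M_\gamma(\R)\bs G(\R)}f(x^{-1}e^H\gamma x)\,
v\big(\cZ+\cR(H)-\cH(x)\big)\,dx .
\end{equation}
The weight is left $M(\R)$-invariant. By \eqref{prod}, $I_H(f;0)$ is the sum that
Arthur writes as $\sum_Lr_M^L(\gamma,e^H)J_L(e^H\gamma,f)$. We use his theorem
that
\begin{equation}\label{arthur}
J_M(\gamma,f)=\lim_{H\to0}I_H(f;0)
\end{equation}
exists and is the integral of $f$ against a signed Radon measure
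\cite[Theorem 5.2, Corollary 6.2]{Ar3}, \cite[Theorem 18.2]{Ar4}. Put
$f^y(g)=f(ygy^{-1})$.

\begin{lem}\label{lem-formal}
The limit $J(f;\cZ)=\lim_{H\to0}I_H(f;\cZ)$ exists, uniformly for $\cZ$ in
bounded sets. It is a polynomial in $\cZ$ whose coefficients are Radon measures.
Moreover, with $w_{Q,y}(k)=v'_Q(-H_Q(ky))$,
\begin{align}
J(f;\cZ+\cZ')&=\sum_{Q\in\cF(M)}v'_Q(Z'_Q)\,J^{M_Q}(f_Q;\cZ^Q),\label{shift}\\
J(f^y;\cZ)&=\sum_{Q\in\cF(M)}J^{M_Q}(f_{Q,w_{Q,y}};\cZ^Q).\label{noninv}
\end{align}
\end{lem}

\begin{proof}
We follow \cite[Lemma 8.2]{Ar1}. Write $x=mnk$ relative to $Q$. If the weight in
\eqref{IH} is replaced by $v((\cZ+\cR(H)-\cH(x))^Q)\,w(k)$, then the usual change
of variables in $n$ turns the expression into $I_H^{M_Q}(f_{Q,w};\cZ^Q)$.
Together with \eqref{prod} this proves \eqref{shift} with $I_H$ in place of $J$.
Taking $\cZ=0$ and applying \eqref{arthur} to the groups $M_Q$, we obtain the
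first two assertions, and then \eqref{shift} itself.

Replacing $f$ by $f^y$ replaces $\cH(x)$ by $\cH(xy)$. If $x=mnk$ relative to
$Q$, the $Q$-component of $\cH(x)-\cH(xy)$ is $-H_Q(ky)$. So \eqref{noninv}
follows from \eqref{prod} in the same way.
\end{proof}

\begin{lem}\label{lem-pos}
We have $v(\cX)\ge0$, and $v(\cX)>0$ if $\gamma=1$. If $G_\sigma\subset L\ne G$,
then $v(\cX_L)=0$.
\end{lem}

\begin{proof}
The set $\cX$ is positive, so $v(\cX)\ge0$. If $G_\sigma\subset L$, all the
coroots $\beta^\vee$ project to zero in $\af_L$, so $\cX_L=0$.

Let $\gamma=1$. It suffices to show that $X_P\ne X_{P'}$ for adjacent $P,P'$,
since the convex hull then has interior points in $\af_M^G$. For this we may
assume that $\dim\af_M^G=1$. If $X_P=X_{P'}$, all $\rho(\beta,1)$ vanish. Then
$\cR(H)=0$, and
\[
I_H(f;0)=\delta_P(e^H)^{1/2}\int_K\int_{N_P(\R)}f(k^{-1}e^Hnk)\,
v(-\cH(n_H))\,dn\,dk,
\]
where $n_H\in N_P(\R)$ solves $n_H^{-1}e^Hn_H=e^Hn$. For $n\neq1$ the element
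$n_H$ leaves every compact set as $H\to0$. The function $v(-\cH(\cdot))$ is
nonnegative and proper on $N_P(\R)$. If $f\ge0$ and $f(1)>0$, Fatou's lemma gives
$I_H(f;0)\to\infty$. This contradicts \eqref{arthur}.
\end{proof}

\subsection{Dilations}
Let $C$ be the full centralizer of $\sigma$ in $G(\R)$, $\cf$ its Lie algebra,
and $\cN\subset\cf$ the cone of nilpotent elements. Consider the vector bundle
\[
E=C\bs(G(\R)\times\cf),\qquad c\cdot(y,W)=(cy,\Ad(c)W),
\]
and the map $[y,W]\mapsto y^{-1}\sigma e^Wy$. Restrict it to those $W$ whose
eigenvalues have modulus less than a small $\ve_0$. It is then a local
diffeomorphism, because $1-\Ad(\sigma e^W)$ is invertible on $\gf/\cf$. It is
injective, because $y^{-1}\sigma y=F(y^{-1}\sigma e^Wy)$, where $F$ is the
holomorphic function equal to $\lambda$ near each eigenvalue $\lambda$ of
$\sigma$. The conjugacy class of $\sigma$ is closed. So the same formula shows
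that, for $0\le\ve_1<\ve_0$, the points where the eigenvalues of $W$ have modulus
at most $\ve_1$ have closed image in $G(\R)$.

The element $x^{-1}e^H\gamma x$ corresponds to $[x,H+U]$. It follows that the
measure $J(\cdot\,;\cZ)$ is supported on the image of
$E_\cN=\{[y,W]:W\in\cN\}$, which is closed. We regard it as a measure on $E$. The
limit formula remains valid for $f\in C_c^\infty(E)$, since we may multiply $f$
by a cutoff function of the characteristic polynomial of $W$.

Let $\cO$ be the $M_\sigma(\R)$-orbit of $U$, and put
$\kappa=\dim\nf_{P,\sigma}+\frac12\dim\cO$, where $P\in\cP(M)$.

\begin{prop}\label{prop-dil}
For $f\in C_c^\infty(E)$ and $\ve>0$ let $f_\ve[y,W]=f[y,W/\ve]$. Then
\[
J(f_\ve;\cZ)=\ve^\kappa J\big(f;\cZ+(\log\ve)\cX\big).
\]
\end{prop}

\begin{proof}
We have $f_\ve[x,\ve H+U]=f[x,H+U/\ve]$. The orbit $\cO$ is a cone, and its
invariant measure is homogeneous of degree $\frac12\dim\cO$. The group
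$M_\sigma(\R)$ fixes $H$ and leaves the weight unchanged. Integrating first over
$M_\gamma(\R)\bs M_\sigma(\R)$, we get
\[
I_{\ve H}(f_\ve;\cZ)=\ve^{\frac12\dim\cO}\,\Big|\frac{D(\ve H)}{D(H)}\Big|^{1/2}
I_H\big(f;\cZ+\cR(\ve H)-\cR(H)\big).
\]
The factors of $D(H)$ which vanish at $H=0$ come from
$\nf_{P,\sigma}\oplus\theta\nf_{P,\sigma}$, and each vanishes to first order.
Hence $|D(\ve H)/D(H)|^{1/2}\to\ve^{\dim\nf_{P,\sigma}}$ as $H\to0$. Now use
\eqref{Rscale} and the uniformity in Lemma \ref{lem-formal}.
\end{proof}

\subsection{Smoothness along the semisimple class}
Let $\mathfrak B$ be the Banach space of measures $\mu$ on $\cN$ with finite norm
$\int(1+|W|)^{-\kappa-2}\,d|\mu|(W)$.

\begin{prop}\label{prop-dis}
For every $\cZ$ there is a smooth right $K$-invariant map $y\mapsto\mu_{\cZ,y}$
from $G(\R)$ to $\mathfrak B$ such that
\begin{equation}\label{dis}
J(f;\cZ)=\int_{C\bs G(\R)}\int_\cN f(y^{-1}\sigma e^Wy)\,d\mu_{\cZ,y}(W)\,dy
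\end{equation}
for $f\in C_c(G(\R))$. For $\xi\in C_c(\cf)$ and $\ve>0$,
\begin{equation}\label{muscale}
\mu_{\cZ,y}\big(\xi(\cdot/\ve)\big)=\ve^\kappa\mu_{\cZ+(\log\ve)\cX,\,y}(\xi).
\end{equation}
\end{prop}

\begin{proof}
We pull the measure back to $G(\R)\times\cf$, as in Harish-Chandra's descent for
invariant distributions. For $\alpha\in C_c^\infty(G(\R))$ and
$\xi\in C_c^\infty(\cf)$ put
\[
f_{\alpha,\xi}[y,W]=\int_C\alpha(cy)\,\xi(\Ad(c)W)\,dc .
\]
Conjugating $f_{\alpha,\xi}$ amounts to translating $\alpha$ on the right. In
\eqref{noninv} the variable $y$ enters only through the smooth functions
$w_{Q,y}(k)$, and each $J^{M_Q}(\cdot\,;\cZ^Q)$ is a Radon measure.
Differentiating \eqref{noninv} at $y=1$ therefore gives
\[
|J(f_{D\alpha,\xi};\cZ)|\le C_D\|\alpha\|_\infty\|\xi\|_\infty,
\qquad D\in\mathcal U(\gf),
\]
for $\alpha$ and $\xi$ supported in fixed compact sets. Thus all derivatives of
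the distribution $\alpha\mapsto J(f_{\alpha,\xi};\cZ)$ are measures. By the
Sobolev lemma it is a smooth function $y\mapsto\mu_{\cZ,y}(\xi)$, and each of its
derivatives is locally $O(\|\xi\|_\infty)$. So $\mu_{\cZ,y}$ and its derivatives
in $y$ are Radon measures. They are supported on $\cN$ and depend polynomially on
$\cZ$. They are right $K$-invariant in $y$, because $\cH(xk)=\cH(x)$.

The function $f_{\alpha,\xi}$ is unchanged when an element of the unimodular
group $C$ acts on both $\alpha$ and $\xi$. Hence
$\mu_{\cZ,cy}=\Ad(c)_*\mu_{\cZ,y}$, and the right side of \eqref{dis} is well
defined. For $f=f_{\alpha,\xi}$ both sides equal
$\int\alpha(y)\mu_{\cZ,y}(\xi)\,dy$. These functions span a dense subspace of
$C_c(E)$, which proves \eqref{dis}. Proposition \ref{prop-dil}, applied to
$f_{\alpha,\xi}$, gives \eqref{muscale}.

Apply \eqref{muscale} with $\ve=R\ge1$. It shows that each derivative of
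$\mu_{\cZ,y}$ has total variation $O(R^\kappa(1+\log R)^r)$ on the ball of radius
$R$, locally uniformly in $y$. So all derivatives are locally bounded in
$\mathfrak B$. By Taylor's formula the map is smooth in norm.
\end{proof}

\section{The asymptotic expansion of the regularized trace}\label{sec-small}

\subsection{Weighted orbital integrals of the heat kernel}
Keep $M$ and $\gamma=\sigma u$ as in section \ref{sec-woi}, and put
$\ve=\sqrt t$. We translate the weight so as to compensate for the concentration
of the heat kernel:
\[
\widetilde J_{M,\gamma}^{\,G}(t,\chi):=J\big(\psi h_t^\chi;-(\log\ve)\cX\big).
\]
For $L\in\cL(M)$ define $\widetilde J^{\,L}_{M,\gamma}(t,\chi)$ in the same way,
using $\psi h_t^{L,\chi}$ and the set $\cX$ of the group $L$. Put
\[
e(M,\gamma)=\tfrac12\dim\cO-d(M_\sigma).
\]
This integer does not depend on $L$.

\begin{prop}\label{prop-free}
Suppose that $\chi|_{K_L}$ vanishes to order $m\ge0$ at $\sigma$. Then, as
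$t\to0$, there is an expansion without logarithms
\[
\widetilde J^{\,L}_{M,\gamma}(t,\chi)\sim\sum_{j=m}^\infty
c_j\,t^{(e(M,\gamma)+j)/2}.
\]
\end{prop}

\begin{proof}
The argument is the same for all $L$, so we take $L=G$. Let $\qf$ be the
orthogonal complement of $\pf\cap\cf$ in $\pf$. By Mostow's decomposition
\cite{Mo}, the map $(Y,k)\mapsto Ce^Yk$ makes $\qf\times K$ a principal
$(K\cap C)$-bundle over $C\bs G(\R)$. The invariant measure is the image of
$\omega(Y)\,dY\,dk$ for a smooth function $\omega$. For $z=(Y,W)\in\qf\oplus\cf$
put
\[
g(z)=e^{-Y}\sigma e^We^Y,\qquad\varphi(z)=\ell(g(z))^2 .
\]
Since $E_\cN$ is closed in $G(\R)$, the map $g$ is proper on $\qf\times\cN$. So
there is $R_0$ such that $\psi(g(z))=0$ for $z\in\qf\times\cN$ with $|z|\ge R_0$.

We claim that
\begin{equation}\label{lower}
\varphi(z)\ge c|z|^2,\qquad z\in\qf\times\cN,\quad|z|\le R_0 .
\end{equation}
If $g(z)\in K$, then $g(z)$ is semisimple, so $W=0$. Then $\sigma$ fixes $e^YK$,
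so $\Ad(\sigma)Y=Y$ and $Y=0$. It therefore suffices to prove \eqref{lower} near
$0$. There
\[
\varphi(z)=|W_\pf|^2+|(1-\Ad(\sigma^{-1}))Y|^2+O(|z|^3).
\]
The operator $1-\Ad(\sigma^{-1})$ is invertible on $\qf$. A nilpotent $W$
satisfies $B(W,W)=0$, so that $|W_\pf|^2=\frac12|W|^2$. This proves
\eqref{lower}.

Write $\mu_y=\mu_{0,y}$. We apply \eqref{dis}, use \eqref{muscale} with
$\cZ=-(\log\ve)\cX$, and substitute $\ve Y$ for $Y$. The result is
\begin{equation}\label{scaled}
\widetilde J^{\,G}_{M,\gamma}(t,\chi)=\ve^{\kappa+\dim\qf}\int_\qf\omega(\ve Y)
\int_\cN(\psi h_t^\chi)(g(\ve z))\,d\mu_{e^{\ve Y}}(W)\,dY .
\end{equation}
Since $\dim\qf=d-d(G_\sigma)$, formula \eqref{dim} gives
$\kappa+\dim\qf-d=e(M,\gamma)$.

Now insert Lemma \ref{lem-heat}(b). By Lemma \ref{lem-formal}, the remainder
contributes $O(t^{N-d/2}(1+|\log t|)^r)$. The $j$-th term contributes
$\ve^{e(M,\gamma)+2j}F_j(\ve)$, where
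\[
F_j(\ve)=\int_\qf\omega(\ve Y)\int_\cN(\psi a_j)(g(\ve z))\,
e^{-\Phi(\ve,z)/4}\,d\mu_{e^{\ve Y}}(W)\,dY
\]
and
\[
\Phi(\ve,z)=\ve^{-2}\varphi(\ve z)
=\int_0^1(1-\vartheta)\,\varphi''(\vartheta\ve z)(z,z)\,d\vartheta .
\]
On the support of the integrand we have $|\ve z|\le R_0$. Hence
$\Phi\ge c|z|^2$ and $\partial_\ve^k\Phi=O(|z|^{k+2})$ there, and $e^{\ve Y}$
stays in a compact set. So every $\ve$-derivative of the integrand is
$O(e^{-c'|z|^2})$, and by Proposition \ref{prop-dis} the $k$-th derivative of
$\mu_{e^{\ve Y}}$ has norm $O(|Y|^k)$ in $\mathfrak B$. These bounds are uniform
for $0\le\ve\le1$. Thus $F_j\in C^\infty([0,1])$, and Taylor's formula yields an
expansion in the powers $\ve^{e(M,\gamma)+j}$, $j\ge0$.

Finally, Lemma \ref{lem-heat}(c) and \eqref{lower} give
\[
|(\psi h_t^\chi)(g(\ve z))|\le C\ve^{m-d}(1+|z|)^me^{-c|z|^2},\qquad
z\in\qf\times\cN .
\]
So \eqref{scaled} is $O(\ve^{e(M,\gamma)+m})$, and the coefficients with $j<m$
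vanish.
\end{proof}

The logarithms reappear when the translation is undone.

\begin{prop}\label{prop-log}
We have
\[
J_M(\gamma,\psi h_t^\chi)\equiv\sum_{L\in\cL(M)}v(\cX_L)
\Big(\frac{\log t}2\Big)^{\dim\af_L^G}e^{-t|\rho_L|^2}\,
\widetilde J^{\,L}_{M,\gamma}(t,\chi).
\]
\end{prop}

\begin{proof}
Use \eqref{shift} with $\cZ'=-\cZ=(\log\ve)\cX$. By Lemma \ref{lem-const}, the
term of $Q\in\cP(L)$ is
$\equiv v'_Q(X_Q)(\log\ve)^{\dim\af_L^G}e^{-t|\rho_L|^2}
\widetilde J^{\,L}_{M,\gamma}(t,\chi)$. Now sum over $Q\in\cP(L)$ by
\eqref{prod}.
\end{proof}

\subsection{The fine geometric expansion}
By \cite[Theorem 7.1]{FL}, $\Jg$ is continuous on smooth right $K_f$-invariant
functions with respect to the $L^1$-norms of their derivatives. Hence Lemma
\ref{lem-heat}(a) gives
\[
\Theta(t,\chi)\equiv\Jg(f_t),\qquad f_t=\psi h_t^\chi\otimes e_{K_f}.
\]
The functions $f_t$ are supported in a fixed compact set. By \cite[\S\S8, 9]{Ar2}
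(see also \cite[\S19]{Ar4}), $\Jg(f_t)$ is the sum of the terms $J_\of(f_t)$ over
a fixed finite set of classes $\of$, and for a large finite set of places $S$,
\begin{equation}\label{fine}
J_\of(f_t)=\sum_{M\in\cL}\frac{|W_0^M|}{|W_0^G|}
\sum_{\gamma\in(M(\Q)\cap\of)_{M,S}}a^M(S,\gamma)\,J_M(\gamma,f_t).
\end{equation}
The sums are finite. If $\gamma$ is semisimple, $a^M(S,\gamma)$ is zero or a
positive multiple of a volume \cite[Theorem 8.2]{Ar2}. In particular
$a^M(S,1)=\vol(M(\Q)\bs M(\A)^1)$.

Let $e_S$ be the factor of $e_{K_f}$ at the finite places in $S$. The splitting
formula \cite[\S18]{Ar4} reads
\[
J_M(\gamma,f_t)=\sum_{L',L''\in\cL(M)}d_M^G(L',L'')\,
J_M^{L'}\big(\gamma,(\psi h_t^\chi)_{Q'}\big)\,
J_M^{L''}\big(\gamma,(e_S)_{Q''}\big),
\]
with certain $Q'\in\cP(L')$ and $Q''\in\cP(L'')$. The only nonzero coefficient
with $L'=G$ is $d_M^G(G,M)=1$.

The real factor is a Radon measure supported on elements with the same
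eigenvalues as $\gamma$. If one of these eigenvalues has modulus different from
$1$, the support does not meet $K$, and the factor is $O(e^{-c/t})$. We discard
these classes. For the remaining $\gamma$ the semisimple part lies in a compact
subgroup of $M(\R)$. The real factor depends only on the $M(\R)$-class of
$\gamma$, so we may assume in it that $\sigma\in K_M$. We apply Lemma
\ref{lem-const}, and then Proposition \ref{prop-log} for the group $L'$. This
gives a finite sum
\begin{equation}\label{master}
\Theta(t,\chi)\equiv\sum_{M,\gamma}\ \sum_{M\subset L\subset L'}
b(M,\gamma,L')\,v_L^{L'}(\gamma)
\Big(\frac{\log t}2\Big)^{\dim\af_L^{L'}}e^{-t|\rho_L|^2}\,
\widetilde J^{\,L}_{M,\gamma}(t,\chi).
\end{equation}
Here $v_L^{L'}(\gamma)$ is the number $v(\cX_L)$ formed in the group $L'$. The
constants $b(M,\gamma,L')$ do not depend on $t$ or $\chi$, and
\begin{equation}\label{bG}
b(M,\gamma,G)=\frac{|W_0^M|}{|W_0^G|}\,a^M(S,\gamma)\,
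J_M^M\big(\gamma,(e_S)_{Q''}\big).
\end{equation}

\subsection{Proof of Theorem \ref{thm1}}
Consider a term of \eqref{master} with $\dim\af_L^{L'}=i$. Then
$\dim\af_M^G\ge i$, and therefore
\begin{equation}\label{chain}
e(M,\gamma)\ge-d(M_\sigma)\ge-d(M)\ge-d_i .
\end{equation}
Proposition \ref{prop-free} with $m=0$ and \eqref{red} now give the expansion
\eqref{new}, both for $\Delta_\nu$ and for $\Delta_p(\tau)$.

The term contributes to $c_{i0}$ only if equality holds throughout
\eqref{chain}. This forces $u=1$, $d(M)=d_i$ and $\dim\af_M^G=i$, whence $L=M$
and $L'=G$. Thus
\begin{equation}\label{ci0}
c_{i0}=2^{-i}\sum_M\sum_\gamma b(M,\gamma,G)\,v_M^G(\gamma)
\lim_{t\to0}t^{d_i/2}J_M^M\big(\gamma,\psi h_t^{M,\tr\nu}\big),
\end{equation}
where $M$ runs over the groups with $\dim\af_M^G=i$ and $d(M)=d_i$, and $\gamma$
over the semisimple classes in \eqref{master}. The distributions $J_M^M$ are
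ordinary orbital integrals. By \eqref{bG} and Lemma \ref{lem-pos}, the product
$b(M,\gamma,G)v_M^G(\gamma)$ is nonnegative, and it is positive for $\gamma=1$.
For $\gamma=1$ the limit is positive too, by Lemma \ref{lem-heat}(b). If $\nu$ is
trivial, then $h_t^{M,\tr\nu}\ge0$. So all terms of \eqref{ci0} are nonnegative,
and $c_{i0}>0$.

Suppose that $K_f$ is neat, in the sense of \cite[\S0.6]{Pi}. Let $\of$ be a class
which was not discarded and for which $J_\of(f_t)$ is not identically zero. Let
$\sigma\in\of$ be semisimple. By the definition of $J_\of$, there is $k\in K_f$
such that $\sigma$ and $k_p$ have the same characteristic polynomial for every
prime $p$. This polynomial then has integer coefficients, and its roots have
modulus one. By Kronecker's theorem they are roots of unity, and neatness forces
$\sigma=1$. So we need \eqref{fine} only for the unipotent class. Only $\gamma=1$
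then occurs in \eqref{ci0}, and again $c_{i0}>0$. \qed

\section{The spectral side and large time}\label{sec-large}

For $P\in\cP(M)$ let $I_P(\lambda)$ be the representation of $G(\A)$ on the
Hilbert space $\bar\cA^2(P)$ which is induced from the discrete spectrum of $M$
twisted by $\lambda$. For $w\in W(M)$ let $L_w\in\cL(M)$ be the group such that
$\af_{L_w}$ is the fixed space of $w$ in $\af_M$, and put
$\iota_w=|\det(w-1)_{\af_M^{L_w}}|^{-1}$. We use the following form of the trace
formula, which results from \cite{FLM} and \cite{FL} (see \cite[\S5]{MM1}). If
$f$ is smooth and right $K_f$-invariant on $G(\A)^1$, with all derivatives
integrable, then
\begin{equation}\label{spec}
\Jg(f)=\sum_{[M]}\sum_{w\in W(M)}\frac{\iota_w}{|W(M)|}\sum_{\underline\beta}
\int_{i(\af_{L_w}^G)^*}\tr\big(D_{\underline\beta}(P,\lambda)\,M(P,w)\,
I_P(\lambda,f)\big)\,d\lambda .
\end{equation}
The sums are finite, and the integrals converge absolutely in trace norm. The
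operator $M(P,w)$ is a unitary intertwining operator. The operator
$D_{\underline\beta}(P,\lambda)$ is a constant times a product of standard
intertwining operators and their first derivatives. If $L_w=G$, there is a single
$\underline\beta$, with $D_{\underline\beta}=\mathrm{Id}$, and no integration.

\begin{proof}[Proof of Theorem \ref{thm2}]
We have $A=c_A-\Omega$ on the bundle attached to a representation $\nu$ of $K$,
with $c_A=\nu(\Omega_K)$ or $c_A=\tau(\Omega)$. The test function is
$\phi_t=e^{-tc_A}h_t^{\tr\nu}\otimes e_{K_f}$.

For $\mu\in\R$ let $\cA_\mu(P)\subset\bar\cA^2(P)$ consist of the vectors which
are fixed by $K_f\cap\mathbf K_f$, whose $K$-types occur in $\nu^*$, and on which
$c_A-I_P(0,\Omega)$ acts by $\mu$. For every $R$, the sum of the spaces
$\cA_\mu(P)$ with $\mu\le R$ is finite dimensional. Indeed, the discrete spectrum
of $M$ with fixed level and $K_M$-type has a finite counting function \cite{Mu}.
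Moreover $\cA_\mu(P)=0$ for $\mu<0$. The reason is that, for a unitary
representation $\pi$, the operator $c_A-\pi(\Omega)$ on $(\pi\otimes\nu)^K$ has
the form $\nabla^*\nabla$ or $dd^*+d^*d$ \cite[Chapter II, \S2]{BW}.

Put $\Pi(\lambda)=\int_K\tr\nu(k)\,I_P(\lambda,k)\,dk\circ I_P(\lambda,e_{K_f})$.
This operator preserves each $\cA_\mu(P)$ and vanishes on the orthogonal
complement of their sum. For imaginary $\lambda$ we have
$I_P(\lambda,\Omega)=I_P(0,\Omega)-|\lambda|^2$. Hence $I_P(\lambda,\phi_t)$ acts
on $\cA_\mu(P)$ by $e^{-t(\mu+|\lambda|^2)}\Pi(\lambda)$. The intertwining
operators respect the spaces $\cA_\mu$, and they are holomorphic on $i\af_M^*$.
So the functions
\[
F_\mu(\lambda)=\tr\big(D_{\underline\beta}(P,\lambda)M(P,w)\Pi(\lambda)
\,\big|\,\cA_\mu(P)\big)
\]
are smooth, and the integral in \eqref{spec} equals
\[
\sum_\mu e^{-t\mu}\int_{i(\af_{L_w}^G)^*}e^{-t|\lambda|^2}F_\mu(\lambda)\,d\lambda .
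\]
Convergence in trace norm at $t=1$ implies that
\[
\sum_\mu e^{-\mu}\int e^{-|\lambda|^2}|F_\mu(\lambda)|\,d\lambda<\infty .
\]
For $t\ge1$, the terms with $\mu>0$ therefore add up to $O(e^{-ct})$. In the term
with $\mu=0$, the region $|\lambda|\ge1$ contributes $O(e^{-t})$. On the unit
ball we insert the Taylor expansion of $F_0$. This gives an expansion in the
powers $t^{-n/2-k}$, $k\ge0$, where $n=\dim\af_{L_w}^G$. The first assertion
follows.

Only the terms with $L_w=G$ contribute to $b_0$. Let $\cV_P$ be the kernel of
$c_A-I_P(0,\Omega)$ in $(\bar\cA^2(P)^{K_f}\otimes V_\nu)^K$, so that
$\cV_G=\ker_{L^2}A$. Then
\begin{equation}\label{b0}
b_0=\dim\ker_{L^2}A+\sum_{[M]\ne[G]}\frac1{|W(M)|}
\sum_{\substack{w\in W(M)\\L_w=G}}\iota_w\tr\big(M(P,w)\otimes1\,|\,\cV_P\big).
\end{equation}
Suppose that $0$ is not in the continuous spectrum. By Langlands' spectral
decomposition, $\cV_P=0$ for $P\ne G$. The projections $I_P(\lambda,e_{K_f})$ on
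$\cA_0(P)$ depend continuously on $\lambda$ and vanish at $\lambda=0$, so they
vanish identically. Thus $F_0=0$ for $P\ne G$, which proves the last assertion.
\end{proof}

\section{The analytic torsion}\label{sec-tor}

By \eqref{red} we have $\cK(t,\tau)=e^{-t\tau(\Omega)}\Theta(t,\eta\cdot\tr\tau)$,
where
\[
\eta(k)=\sum_p(-1)^pp\,\tr\Lambda^p(\Ad(k)|_{\pf^1})
=-\sum_{j=1}^d\lambda_j\prod_{l\ne j}(1-\lambda_l)
\]
and $\lambda_1,\dots,\lambda_d$ are the eigenvalues of $\Ad(k)$ on $\pf^1$. The
second equality is obtained by differentiating $\prod_j(1-z\lambda_j)$ at $z=1$.
Part (b) of the next lemma is an observation of Moscovici and Stanton \cite{MS}.

\begin{lem}\label{lem-eta}
Let $L\in\cL$, $Q\in\cP(L)$ and $\sigma\in K_L$.
\begin{enumerate}
\item[(a)] $\eta$ vanishes to order $\max(d(G_\sigma)-1,0)$ at $\sigma$.
\item[(b)] If $\dim\af_L^G\ge2$, then $\eta=0$ on $K_L$.
\item[(c)] If $\dim\nf_{Q,\sigma}=1$, then $\eta=0$ on a neighborhood of $\sigma$
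in $K_L$.
\end{enumerate}
\end{lem}

\begin{proof}
The fixed space of $\Ad(\sigma)$ in $\pf^1$ has dimension $d(G_\sigma)$. Since
the operators $\Ad(k)$ are orthogonal, $d(G_\sigma)$ of the numbers $1-\lambda_l$
are $O(\dist(k,\sigma))$ for $k$ near $\sigma$. This gives (a).

We have $\eta(k)=0$ as soon as $k$ fixes a plane in $\pf^1$. Every $k\in K_L$
fixes $\af_L^G$ pointwise, which gives (b). In (c) we have $L\ne G$, so
$\af_L^G\ne0$. For $k\in K_L$ near $\sigma$, the orthogonal operator
$\Ad(k)|_{\nf_Q}$ has exactly one eigenvalue near $1$. Nonreal eigenvalues come
in conjugate pairs, so this one is real, and hence equal to $1$. Thus $k$ also
fixes a line in $(1-\theta)\nf_Q$, and $\eta(k)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Apply \eqref{master} with $\chi=\eta\cdot\tr\tau$. For a given term choose
$P\in\cP(M)$ and $Q\in\cP(L)$ with $P\subset Q$. By Proposition \ref{prop-free},
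Lemma \ref{lem-eta}(a) and \eqref{dim}, the expansion of
$\widetilde J^{\,L}_{M,\gamma}(t,\chi)$ contains only powers $t^{j/2}$ with
\begin{equation}\label{jbound}
j\ge d(G_\sigma)-1-d(M_\sigma)=\dim\nf_{P,\sigma}-1\ge\dim\nf_{Q,\sigma}-1 .
\end{equation}
In particular $j\ge-1$.

Logarithms occur only in the terms with $L\ne L'$. If $\dim\af_L^G\ge2$, the term
vanishes by Lemma \ref{lem-eta}(b). So only the first power of $\log t$ remains.
For the terms containing it there are three cases.
\begin{itemize}
\item If $\nf_{Q,\sigma}=0$, then $G_\sigma\subset L$, and $v_L^{L'}(\gamma)=0$ by
Lemma \ref{lem-pos}.
\item If $\dim\nf_{Q,\sigma}=1$, then $\chi|_{K_L}$ vanishes to every order at
$\sigma$ by Lemma \ref{lem-eta}(c). The term is $\equiv0$ by Proposition
\ref{prop-free}.
\item If $\dim\nf_{Q,\sigma}\ge2$, then \eqref{jbound} gives $j\ge1$.
\end{itemize}
This proves \eqref{Kt}.

The expansion \eqref{Kt} contains no term $t^0(\log t)^i$ with $i\ge1$. The
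expansion of Theorem \ref{thm2} contains no logarithms at all. Hence both
$\int_0^1\cK(t,\tau)t^{s-1}dt$ and $\int_1^\infty\cK(t,\tau)t^{s-1}dt$ have at
most a simple pole at $s=0$, and the factor $1/\Gamma(s)$ in \eqref{zeta} removes
it. If $\zeta$ is holomorphic at $0$, the finite part of $\zeta(s)/s$ is
$\zeta'(0)$. So \eqref{RS} agrees with the definition in \cite{MM1,MM2}.
\end{proof}

\section{Examples}\label{sec-ex}

In both examples $K_f$ is neat and $\tau$ is trivial. The group $M_0$ is a torus,
so $\gamma=1$ is the only class of $M_0$ that is needed in \eqref{master}. Put
$\rho=\rho_{M_0}$.

\subsection{Split groups}
Let $G$ be split and $p=0$. The power $(\log t)^r$ occurs in \eqref{master} only
for $M=L=M_0$ and $L'=G$. Its coefficient is $c\,t^{-r/2}e^{-t|\rho|^2}$ with
$c>0$. If $r$ is even and positive, the coefficient of $t^0(\log t)^r$ is
therefore nonzero, and $\zeta_0(s;\tau)$ has a pole of order exactly $r$ at
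$s=0$. This applies to $\SL(n)$ for all odd $n\ge3$. So the holomorphy in Theorem
\ref{thm3} fails for the individual zeta functions.

\subsection{Bianchi groups}
Let $G$ be the restriction of scalars of $\SL(2)$ from an imaginary quadratic
field. Then $M_0(\R)=\C^\times$ and
$\eta(e^{i\vartheta})=e^{2i\vartheta}+e^{-2i\vartheta}-2$. The characters
$e^{\pm2i\vartheta}$ have Casimir eigenvalue $|\rho|^2$. By \eqref{master}, the
coefficient of $\log t$ in $\cK(t,\tau)$ is $c\,t^{-1/2}(1-e^{-t|\rho|^2})$ with
$c>0$. Hence $\beta_1\neq0$, and the logarithmic series in \eqref{Kt} cannot in
general begin later.

\end{document}
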